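# A short proof of Kosiński's theorem on holomorphic maps preserving Minkowski functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński proved that if two open holomorphic maps satisfy $m_1\circ f=(m_2\circ g)^q$ near a common zero, where $m_1,m_2$ are Minkowski functionals of bounded balanced domains, then the identity holds everywhere and $f,g$ are algebraically related. We give a short proof of the full theorem. One application of the maximum principle shows that two Euler vector fields, pulled back by $f$ and by $g$, coincide. Both conclusions then follow from a characteristic polynomial.

## 1. The theorem and earlier work

A domain $\Omega\subset\mathbb C^m$ is *balanced* if $\lambda\Omega\subset\Omega$ whenever $|\lambda|\le1$. Its Minkowski functional is $\mu(z)=\inf\{t>0:z/t\in\Omega\}$. If $\Omega$ is bounded, then
$$
\mu(\lambda z)=|\lambda|\,\mu(z),\qquad \mu(z)\asymp|z|,\qquad \{\mu<\delta\}=\delta\Omega\ \text{ is open for }\delta>0 .
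$$
Here $|\cdot|$ is the Euclidean norm, and $\asymp$ means that each side is at most a constant times the other. We do not assume that $\mu$ is continuous or plurisubharmonic.

**Theorem** (Kosiński [6, Theorem 1.1]). *Let $m_1,m_2$ be Minkowski functionals of bounded balanced domains in $\mathbb C^m$, and let $U\subset\mathbb C^k$ be a domain, $k\ge m$. Let $f,g:U\to\mathbb C^m$ be holomorphic maps that vanish at a point $a\in U$ and are open in a neighbourhood of $a$. Suppose that, for some $q\in\mathbb R$,*
$$
m_1(f(x))=m_2(g(x))^q \tag{1}
$$
*for all $x$ in a neighbourhood $V\subset U$ of $a$. Then $q$ is a positive rational number, and:*

*(i) the identity (1) holds for all $x\in U$;*

*(ii) there are $p\in\mathbb N$ and polynomial maps $\xi_1,\dots,\xi_p:\mathbb C^m\to\mathbb C^m$, with $\xi_j$ homogeneous of degree $jq$ (and $\xi_j\equiv0$ if $jq\notin\mathbb N$), such that*
$$
f(x)^p+f(x)^{p-1}\xi_1(g(x))+\dots+\xi_p(g(x))=0,\qquad x\in U .
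$$
*Products and powers of vectors are taken coordinatewise.*

### Earlier work

The theorem descends from H. Cartan's theorem that an origin-preserving biholomorphism between bounded circular domains is linear [9, §2.1]. Berteloot and Patrizio [2] used projective dynamics to treat proper holomorphic maps between bounded balanced domains. They showed that such a map is homogeneous if both the map and its lowest-order homogeneous part vanish only at the origin. Boutat [3] treated quasi-balanced source domains.

The only earlier proof of the full theorem that I know is Kosiński's. In the arXiv version of [6] it has four stages.

1. One branch of $f\circ g^{-1}$ is shown to be homogeneous along lines through Shilov boundary points. This uses a separate theorem on the invariance of the Shilov boundary under proper maps [5].
2. Homogeneity is carried to all points and all branches, using a product over pairs of branches and continuation along chains of balls.
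3. The values of $f\circ g^{-1}$ are described by a system of symmetrized polynomial equations.
4. The case $k>m$ is reduced to $k=m$, using new Minkowski functionals and auxiliary maps built from an infinite Blaschke product.

### What is new

The contribution of this note is the proof in Section 3.

* Stages 1 and 2 are replaced by an identity $X=Y$ between two single-valued vector fields on the source. It is proved by maximizing one explicit function on a compact set. No Shilov boundary or continuation of branches is needed.
* Stage 3 is replaced by the fact that a product of nonzero linear forms is nonzero.
* Stage 4 disappears. We give the $k-m$ extra variables the *imaginary* weight $i=\sqrt{-1}$, so they cannot occur in a homogeneous function of real degree. All $k\ge m$ are treated at once.

Several ideas are borrowed. Applying the maximum principle to a rescaled analytic disc, and then passing to symmetric functions on fibres, comes from [6]. Composing one flow with the inverse of another is the device in Cartan's proof. Pulling back vector fields by proper maps is a familiar technique; see, for example, [1]. The product of linear forms is the classical construction of canonical defining functions [4, §4].

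## 2. Two textbook facts

Besides the identity theorem and the maximum principle, we use two standard facts of local analytic geometry. Both are also used in [6], and neither involves Minkowski functionals.

**(A)** If a holomorphic map $g:(\mathbb C^k,0)\to(\mathbb C^m,0)$ is open near $0$, then $g^{-1}(0)$ has dimension $k-m$ at $0$. Hence there is a linear map $\pi:\mathbb C^k\to\mathbb C^{k-m}$ such that $0$ is an isolated zero of $(g,\pi)$. (See Remmert [8] or [7, Ch. V], and [4, §3].)

**(B)** Let $0$ be an isolated zero of a holomorphic map $G:(\mathbb C^k,0)\to(\mathbb C^k,0)$. Then $\det G'\not\equiv0$, and there are arbitrarily small connected open neighbourhoods $W$ of $0$ that $G$ maps properly onto a ball $B$ centred at $0$. The map $G:W\to B$ is a branched covering of some finite degree $p$. Write $x_1(y),\dots,x_p(y)$ for the points of the fibre over $y\in B$, repeated according to multiplicity. On a dense open subset of $B$, these points can locally be numbered so as to depend holomorphically on $y$. For every holomorphic function $\varphi$ on $W$, the elementary symmetric functions of $\varphi(x_1(y)),\dots,\varphi(x_p(y))$ are holomorphic on $B$. (See [4, §§3–4] and [9, §15.1].)

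We use the maximum principle in the following form: a holomorphic map $\sum c_nt^n$ from a disc about $0$ to $\mathbb C^N$ is constant if its Euclidean norm is largest at $t=0$. Indeed, the mean of its squared norm on $|t|=r$ is $\sum|c_n|^2r^{2n}$.

## 3. Proof of the theorem

### Setup

Assume $a=0$. Choose $v\in\mathbb C^k$ such that the germ $t\mapsto g(tv)$ is not identically zero, and let $n\ge1$ be its order of vanishing. By (1), $|f(tv)|\asymp|t|^{nq}$ for small $t\ne0$. So $nq$ is the order of vanishing of $f(tv)$, which is a positive integer. Thus $q\in\mathbb Q_{>0}$, and by (1) the maps $f$ and $g$ have the same zeros in $V$.

Take $\pi$ from (A) and put
$$
G=(g,\pi),\qquad F=(f,\pi),\qquad J=\det G'\cdot\det F' .
$$
(If $k=m$, the map $\pi$ and the variables $s$ below are simply absent.) Both $G$ and $F$ have an isolated zero at $0$, so $J\not\equiv0$ by (B). Choose $G:W\to B$ as in (B), with $W\subset V$. On $W$ write
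$$
u=m_1\circ f=(m_2\circ g)^q .
$$

### Step 1. Two Euler fields coincide

Wherever the matrices are invertible, define vector fields on $W$ by
$$
X=(G')^{-1}\begin{pmatrix}g\\ i\pi\end{pmatrix},\qquad
Y=(F')^{-1}\begin{pmatrix}qf\\ i\pi\end{pmatrix}.
$$
We claim that $X=Y$ on $\{J\ne0\}$.

By Cramer's rule, $J(X-Y)$ extends holomorphically to $W$. Hence $J^2(X-Y)$ is holomorphic on $W$ and vanishes wherever $J$ does. Suppose that one of its components, $h$, is not identically zero. Put
$$
H(x)=\bigl(h(x),\,h(x)\,x\bigr)\in\mathbb C^{1+k},\qquad
D=\{x\in W:\ u(x)<\delta,\ |\pi(x)|<\delta\},
$$
where $\delta>0$ is so small that $G(D)$ is relatively compact in $B$. The set $D$ is open and contains $0$. Since $G$ is proper, $\overline D$ is a compact subset of $W$.

Let $x_0$ maximize $|H|$ on $\overline D$. By the identity theorem $h\not\equiv0$ on $D$, so $h(x_0)\ne0$. Therefore
$$
J(x_0)\ne0\qquad\text{and}\qquad X(x_0)\ne Y(x_0).
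$$
Using the local inverses of $G$ and $F$ at $x_0$, define, for $(t,x)\in\mathbb C\times W$ near $(0,x_0)$,
$$
\Phi_t(x)=G^{-1}\bigl(e^tg(x),\,e^{it}\pi(x)\bigr),\qquad
\Psi_t(x)=F^{-1}\bigl(e^{qt}f(x),\,e^{it}\pi(x)\bigr).
$$
At $t=0$ both maps are the identity, and their $t$-derivatives are $X$ and $Y$. Both multiply $\pi$ by $e^{it}$. Both also multiply $u$ by $|e^t|^q$: for $\Phi_t$ use $u=(m_2\circ g)^q$, and for $\Psi_t$ use $u=m_1\circ f$.

Thus $\Psi_{-t}\circ\Phi_t$ preserves $u$ and $\pi$, so it sends the points of $D$ near $x_0$ into $D$. By continuity of this map, the holomorphic curve
$$
\gamma(t)=\Psi_{-t}(\Phi_t(x_0))
$$
lies in $\overline D$ for all small $t\in\mathbb C$. Hence $|H\circ\gamma|$ is largest at $t=0$, and $H\circ\gamma$ is constant. Since $h(x_0)\neq0$, the form of $H$ shows that $\gamma$ is constant. But $\gamma'(0)=X(x_0)-Y(x_0)\ne0$. This contradiction proves the claim.

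By definition, $f'Y=qf$. The claim and continuity therefore give
$$
f'X=qf\qquad\text{on }\{x\in W:\det G'(x)\ne0\}. \tag{2}
$$

### Step 2. The polynomial relation

Write the points of $B$ as $(z,s)\in\mathbb C^m\times\mathbb C^{k-m}$, and let
$$
E=\sum_{l=1}^{m} z_l\frac{\partial}{\partial z_l}+i\sum_{l=1}^{k-m} s_l\frac{\partial}{\partial s_l}.
$$
For each holomorphic local inverse $x_\nu$ of $G$, the chain rule and (2) give
$$
E(f\circ x_\nu)=(f'X)\circ x_\nu=q\,(f\circ x_\nu). \tag{3}
$$
For a linear form $\ell$ on $\mathbb C^m$, consider
$$
P_\ell=\prod_{\nu=1}^p\Bigl(T-\ell\bigl(f(x_\nu(z,s))\bigr)\Bigr)
=T^p+\sum_{j=1}^p\sigma_{\ell,j}(z,s)\,T^{p-j}. \tag{4}
$$
By (B), the coefficients $\sigma_{\ell,j}$ are holomorphic on $B$. By (3) and the product rule,
$$
E\sigma_{\ell,j}=jq\,\sigma_{\ell,j}
$$
on a dense subset of $B$, hence on all of $B$. Now $E$ multiplies the monomial $z^\alpha s^\beta$ by $|\alpha|+i|\beta|$, where $|\alpha|$ and $|\beta|$ are the total degrees. Since $jq$ is real, the Taylor series of $\sigma_{\ell,j}$ contains only monomials with $\beta=0$ and $|\alpha|=jq$.

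So $\sigma_{\ell,j}$ is a polynomial in $z$ alone, homogeneous of degree $jq$, and it is zero if $jq\notin\mathbb N$. In particular, $P_\ell=P_\ell(z,T)$ is a polynomial on $\mathbb C^m\times\mathbb C$, and
$$
P_\ell(rz,r^qT)=r^{pq}P_\ell(z,T),\qquad r>0. \tag{5}
$$
Each $x\in W$ belongs to the fibre over $G(x)$, so (4) gives
$$
P_\ell\bigl(g(x),\ell(f(x))\bigr)=0. \tag{6}
$$
By the identity theorem, (6) holds for all $x\in U$. Taking the coordinate forms $\ell_1,\dots,\ell_m$ and setting $\xi_j=(\sigma_{\ell_1,j},\dots,\sigma_{\ell_m,j})$ proves (ii).

### Step 3. The global identity

Fix $x\in U$. Choose $r>0$ with $(rg(x),0)\in B$, and let $x_1,\dots,x_p\in W$ be the fibre of $G$ over this point. By (4), (5) and (6), every linear form $\ell$ satisfies
$$
\prod_{\nu=1}^p\ell\bigl(r^qf(x)-f(x_\nu)\bigr)=P_\ell\bigl(rg(x),\,r^q\ell(f(x))\bigr)=0 .
$$
Given finitely many nonzero vectors, some linear form vanishes on none of them. Hence $f(x_\nu)=r^qf(x)$ for some $\nu$. Also $g(x_\nu)=rg(x)$, and (1) holds at $x_\nu\in V$. Therefore
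$$
r^q\,m_1(f(x))=m_1(f(x_\nu))=m_2(g(x_\nu))^q=r^q\,m_2(g(x))^q .
$$
This proves (i) and completes the proof. $\qquad\blacksquare$
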